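\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\newcommand\id{\operatorname{id}}
\newcommand\cH{\mathcal{H}}
\newcommand\cG{\mathcal{G}}
\newcommand\cC{\mathcal{C}}
\newcommand\bH{\mathbf{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\NN{\mathbb{N}}

\title[A short proof for independence densities]{A short proof that finite
hypergraphs attain all positive independence densities in bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The independence density of a countable hypergraph measures how likely a random
set of vertices is to contain no hyperedge. Balister, Bollob\'as and Gunderson
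proved three facts about the densities of hypergraphs of rank at most $k$: they
form a closed set, each positive one is attained by a finite hypergraph of rank
at most $k$, and no infinite sequence of them is strictly increasing. We prove
all three by one short induction on $k$, using only a maximal matching and the
union bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A set of vertices of a hypergraph is called \emph{independent} when no hyperedge
lies inside it. Counting independent sets amounts to counting the satisfying
assignments of a monotone formula in conjunctive normal form (CNF), so the
proportion of sets that are independent has been studied both in combinatorics
and in complexity theory.

Let $p\in(0,1)$. If $\cH$ is a hypergraph on a finite vertex set $V$, its
\emph{independence $p$-density} is
\begin{equation}\label{eq:def}
 \id_p(\cH)=\sum_{I\subseteq V\text{ independent}}p^{|I|}(1-p)^{|V|-|I|}.
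\end{equation}
If $\cH$ is countable, with finite hyperedges, then $\id_p(\cH)$ is defined as
$\lim_n\id_p(\cC_n)$, where $\cC_1\subseteq\cC_2\subseteq\cdots$ are finite
induced subhypergraphs whose union is $\cH$. The choice of this \emph{chain} does
not matter; see Lemma~\ref{lem:prob}.

The study of these limits began, for $p=1/2$, with Bonato, Brown, Kemkes and
Pra{\l}at \cite{BBKP}. They proved that countable graphs have rational densities,
and asked if each positive one is already the density of a finite graph. Bonato,
Brown, Mitsche and Pra{\l}at \cite{BBMP} extended rationality to hypergraphs with
hyperedges of bounded size, and showed that without such a bound every number in
$[0,1]$ occurs.

Say that a hypergraph has \emph{rank at most $k$} if each of its hyperedges has at
most $k$ vertices, and write $\bH_{k,p}$ for the set of independence
$p$-densities of the countable (finite or infinite) hypergraphs of rank at most
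$k$. Our purpose is to give a short, self-contained proof of the following theorem
of Balister, Bollob\'as and Gunderson \cite{BBG}.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $p\in(0,1)$. Then $\bH_{k,p}$ is a closed set, and it consists of
$0$ together with the independence $p$-densities of the finite hypergraphs of rank
at most $k$.
\end{theorem}

The same argument gives their further result that $\bH_{k,p}$ has no infinite
strictly increasing sequence (Theorem~\ref{thm:order}).

The proof in \cite{BBG} has three stages. It first removes the infinite matchings
from all neighbourhood hypergraphs. It then grows, in $k$ rounds of relabelling, a
finite core common to a sequence of hypergraphs. Finally, it adds to the core the
sets whose neighbourhoods contain large matchings. The closest later work is that
of Tantau \cite{Tan} on $k$-CNF formulas, where $p=1/2$ and negated variables are
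allowed. He shows that their satisfaction probabilities have no infinite strictly
increasing sequence and then, by an additional argument, that they form a closed
set. The proof below builds no core, uses no sunflowers, and does not need the
ordering result in order to reach closedness.

Our starting point is standard: a hypergraph of bounded rank has either a large
matching or a small set of vertices meeting every hyperedge. This underlies the
proof of the sunflower lemma by Erd\H{o}s and Rado \cite{ER}, which also passes to
the link of a vertex as we do. It is applied to densities by Trevisan \cite{Tre}
and in \cite{BBMP,BBG,Tan}. In \cite{BBMP}, one conditions on the small set and so
writes a density as a weighted sum of densities of lower rank. That proves
rationality, but finite hypergraphs attaining the separate summands need not fit
together into one hypergraph of rank at most $k$.

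What appears to be new here is the statement on which the induction is run,
Proposition~\ref{prop:key}. It approximates the \emph{event} that a random set
contains a hyperedge, rather than the probability of that event, and
approximations of events can be combined simply by taking unions. The statement
resembles the sparsification theorem of Gopalan, Meka and Reingold \cite{GMR}, in
which the size of the approximating formula grows as the error shrinks. By passing
to a subsequence, we keep the size bounded while the error tends to zero.

Section~\ref{sec:prelim} fixes notation and proves two elementary lemmas.
Section~\ref{sec:results} contains the induction and its consequences, and
Section~\ref{sec:open} lists some questions.

\section{Preliminaries}\label{sec:prelim}

From now on $p\in(0,1)$ is fixed and all vertex sets are subsets of $\NN$. Let $R$
be a random subset of $\NN$ containing each element independently with probability
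$p$. For a hypergraph $\cH$, let $U(\cH)$ be the event that $R$ contains a
hyperedge of $\cH$.

\begin{lemma}\label{lem:prob}
Every countable hypergraph $\cH$ satisfies $\id_p(\cH)=1-\PP(U(\cH))$.
\end{lemma}

\begin{proof}
For finite $\cH$ this is \eqref{eq:def}. In general, for any chain $(\cC_n)$ with
union $\cH$, the events $U(\cC_n)$ increase to $U(\cH)$, and so
$\PP(U(\cC_n))\to\PP(U(\cH))$.
\end{proof}

In particular, isolated vertices are irrelevant. We therefore identify a
hypergraph with its set of hyperedges, and $|\cH|$ denotes the number of
hyperedges. It is convenient to allow $\emptyset$ as a hyperedge in intermediate
steps. If $\emptyset\in\cH$, then $U(\cH)$ always occurs and $\id_p(\cH)=0$.

The second lemma is the matching argument mentioned in the introduction.

\begin{lemma}\label{lem:cover}
Given $k\ge1$ and $\varepsilon>0$, there is an integer $t$ with the following
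property. If $\cH$ has rank at most $k$ and $\id_p(\cH)\ge\varepsilon$, then some
set of $t$ elements of $\NN$ meets every hyperedge of $\cH$.
\end{lemma}

\begin{proof}
Choose $m\ge1$ with $(1-p^k)^m<\varepsilon$, and put $t=km$. Disjoint hyperedges
lie in $R$ independently, each with probability at least $p^k$, so $\cH$ cannot
have $m$ pairwise disjoint hyperedges. Take a maximal family of pairwise disjoint
hyperedges. Its union has at most $t$ elements and, since $\emptyset\notin\cH$, it
meets every hyperedge. Enlarge this union to a set of size $t$.
\end{proof}

\section{Sequences of hypergraphs}\label{sec:results}

Both theorems follow from the next proposition.

\begin{proposition}\label{prop:key}
Let $k\ge0$, and let $(\cH_n)$ be a sequence of countable hypergraphs of rank at
most $k$. After passing to a subsequence, there are hypergraphs $\cG_n$ of rank at
most $k$ such that
\begin{enumerate}[(a)]
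 \item $\sup_n|\cG_n|<\infty$,
 \item $U(\cH_n)\subseteq U(\cG_n)$ for every $n$, and
 \item $\PP\big(U(\cG_n)\setminus U(\cH_n)\big)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $k$. If $k=0$, then $|\cH_n|\le1$ and we take $\cG_n=\cH_n$.
Let $k\ge1$. If $\id_p(\cH_n)\to0$ along some subsequence, then
$\cG_n=\{\emptyset\}$ works along that subsequence.

Otherwise, after discarding finitely many terms, the densities $\id_p(\cH_n)$ are
bounded away from $0$. By Lemma~\ref{lem:cover}, there is a $t$, not depending on
$n$, and there are vertices $v_{n,1},\dots,v_{n,t}$ such that every hyperedge of
$\cH_n$ contains at least one of them. The \emph{links}
\[
 \cH_{n,i}=\big\{E\setminus\{v_{n,i}\} \mid v_{n,i}\in E\in\cH_n\big\},
 \qquad 1\le i\le t,
\]
have rank at most $k-1$. Apply the induction hypothesis to $(\cH_{n,i})_n$ for
$i=1,\dots,t$ in turn, each time within the subsequence already chosen. Since
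(a)--(c) are inherited by subsequences, we end with a single subsequence and
hypergraphs $\cG_{n,i}$ of rank at most $k-1$ that satisfy (a)--(c) for
$(\cH_{n,i})_n$, for every $i$. Now put the vertices back:
\[
 \cG_n=\big\{F\cup\{v_{n,i}\} \mid 1\le i\le t,\ F\in\cG_{n,i}\big\}.
\]
Then $\cG_n$ has rank at most $k$, and (a) holds because
$|\cG_n|\le\sum_{i=1}^t|\cG_{n,i}|$. Moreover,
\begin{align*}
 U(\cH_n)&=\bigcup_{i=1}^t\big(\{v_{n,i}\in R\}\cap U(\cH_{n,i})\big),\\
 U(\cG_n)&=\bigcup_{i=1}^t\big(\{v_{n,i}\in R\}\cap U(\cG_{n,i})\big).
\end{align*}
Comparing these unions term by term gives (b), and also
\[
 \PP\big(U(\cG_n)\setminus U(\cH_n)\big)
 \le\sum_{i=1}^t\PP\big(U(\cG_{n,i})\setminus U(\cH_{n,i})\big)\to0,
\]
which is (c).
\end{proof}

For example, let $\cH_n$ be a star with centre $v$ and $n$ leaves. The link of $v$
consists of $n$ singletons and has density $(1-p)^n\to0$, so it is replaced by
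$\{\emptyset\}$. Putting $v$ back gives $\cG_n=\{\{v\}\}$, whose density $1-p$ is
the limit of the densities of the stars.

We can now deduce the main theorem.

\begin{mainthm}
Let $k\ge1$ and $p\in(0,1)$. Then $\bH_{k,p}$ is a closed set, and it consists of
$0$ together with the independence $p$-densities of the finite hypergraphs of rank
at most $k$.
\end{mainthm}

\begin{proof}
Infinitely many disjoint hyperedges of size $k$ give density $0$, so
$0\in\bH_{k,p}$. It therefore suffices to show that every $x>0$ in the closure of
$\bH_{k,p}$ is the density of a finite hypergraph of rank at most $k$.

Choose hypergraphs $\cH_n$ of rank at most $k$ with $\id_p(\cH_n)\to x$, and apply
Proposition~\ref{prop:key}. By (b), (c) and Lemma~\ref{lem:prob}, we have
$\id_p(\cG_n)\to x$. By (a), each $\cG_n$ has a bounded number of non-isolated
vertices, so the numbers $\id_p(\cG_n)$ take only finitely many values. Hence
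\begin{equation}\label{eq:exact}
 \id_p(\cG_n)=x\quad\text{for all large $n$ in the subsequence.}
\end{equation}
As $x>0$, such a $\cG_n$ has no empty hyperedge. Regarded on any finite vertex set
containing its hyperedges, it is the required hypergraph.
\end{proof}

When $k=2$, the hypergraph obtained may have hyperedges of size one. As observed in
\cite{BBG}, for $p=1/2$ these are easily removed. Delete every pair that contains
such a hyperedge, and then replace each singleton hyperedge by a new triangle,
which also has density $1/2$. The result is a finite graph of the same density, as
asked for in \cite{BBKP}.

The ordering result of \cite{BBG} needs no further work.

\begin{theorem}\label{thm:order}
No infinite sequence in $\bH_{k,p}$ is strictly increasing.
\end{theorem}

\begin{proof}
Suppose that the hypergraphs $\cH_n$ have rank at most $k$ and that $\id_p(\cH_n)$
increases strictly to $x$. Then $x>0$, and with $\cG_n$ as in the previous proof,
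\eqref{eq:exact} and (b) give $x=\id_p(\cG_n)\le\id_p(\cH_n)<x$ for some $n$, a
contradiction.
\end{proof}

The argument also proves the two results of Tantau quoted in the introduction. Take
the vertices to be literals, the hyperedges to be clauses, and $R$ to be the set of
literals made false by a uniformly random assignment. Clauses containing a variable
and its negation never lie in $R$ and are discarded. In Lemma~\ref{lem:cover}, use
a maximal family of clauses no two of which share a variable, and take both
literals of each variable in it, so that $t=2km$. The induction and the two
deductions from it are unchanged, with the empty clause supplying the value $0$.

\section{Open Problems}\label{sec:open}

Because it passes to subsequences, our proof gives no explicit bound on the size of
the finite hypergraph that it finds. For $p=1/2$, one way to ask for such a bound
is the following.

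\begin{question}
How large must $M=M(k,d)$ be in order that every positive multiple of $2^{-d}$ in
$\bH_{k,1/2}$ is the density of a hypergraph of rank at most $k$ with at most $M$
hyperedges?
\end{question}

Two questions from \cite{BBG} are also not settled by this note. The first asks for
the order type of $\bH_{k,p}$. The second asks whether, for $p=1/2$ and $k\ge3$,
every positive density of a countable $k$-uniform hypergraph is attained by a
finite $k$-uniform one. Our construction loses uniformity at just one step, when a
link of vanishing density is replaced by $\{\emptyset\}$.

\end{document}
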